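# Multivariate normal approximation in nearly maximal dimension, with sharp thresholds for subgraph counts in dense graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a normal approximation theorem for vectors of polynomials in $N$ independent bits or Gaussian variables. It bounds the error by finitely many cumulant tensors and applies in dimensions up to $N^{1-\varepsilon}$. We use it to determine how many subgraph counts of a dense random graph on $n$ vertices are jointly Gaussian. For the $d$ centred counts of all connected graphs with at most $k$ vertices, the error on convex sets is $n^{o(1)}\sqrt{d/n}$ below the threshold $k\sim\sqrt{2\log_2 n}$, and tends to $1$ above it. For 2-connected graphs the threshold is $2\sqrt{\log_2 n}$, where there are about as many counts as edges. In this second case convergence holds in total variation after adding vanishing noise, and on convex sets without noise if the edges carry Gaussian weights.

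## 1. Introduction

Let $W$ be a random vector in $\mathbb R^d$ with mean zero and identity covariance, and let $Z$ and $Z'$ be standard Gaussian vectors, independent of each other and of $W$. We study how large $d$ may be if the distances

$$d_c(W,Z)=\sup_{A\text{ convex}}|\mathbb P(W\in A)-\mathbb P(Z\in A)|,\qquad d_\sigma(W,Z)=d_{\rm TV}(W+\sigma Z',\,Z+\sigma Z')$$

are to be small. The second distance allows all Borel sets, at the price of noise of size $\sigma$ in each coordinate.

For sums of $N$ independent vectors, the dependence of $d_c$ on the dimension is now understood. Ling [13] removed the factor $d^{1/4}$ from the bound of Bentkus [4], and Zhilova [17] showed that the worst-case error under bounded coordinate fourth moments has order $\min\{1,d/\sqrt N\}$. Cai, Yang and Zhang [5] treat nonlinear perturbations of such sums.

Fang and Röllin [8] bounded $d_c$ for general Stein couplings and applied the bound to two statistics of a dense random graph, built from edges and 4-cycles. They also pointed to the lack of a second order theory of dense graphs. For any *fixed* family of connected graphs, such a theory is provided by the joint normality of centred subgraph counts. This goes back to Janson and Nowicki [11]. Kaur and Röllin [12] gave rates for graphon models, and Sah, Sawhney and Zhu [16] proved a local limit theorem.

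A fixed family describes a vanishing part of the graph. Our aim is to find out how far the Gaussian description extends when the family grows. There turn out to be two sharp thresholds (Theorem 3.1).

- The counts of all connected graphs with at most $k$ vertices are jointly Gaussian until their number reaches $n^{1+o(1)}$, that is, until $k\sim\sqrt{2\log_2 n}$.
- The obstruction at this point comes from cut vertices. The counts of 2-connected graphs remain jointly Gaussian, in the sense of $d_\sigma$ with $\sigma\to0$, until their number reaches $n^{2+o(1)}$, that is, until $k\sim2\sqrt{\log_2 n}$. The graph consists of only $\binom n2$ bits, so this is the largest exponent possible.

Below each threshold we determine the error up to a factor $n^{o(1)}$. The second range reaches $d=N^{1-\varepsilon}$ with $N=\binom n2$, far beyond the worst-case limit $\sqrt N$ for independent sums.

To get there, we iterate Stein's identity a large but fixed number of times, and then remove all derivatives from the test function by a discrete integration by parts. The fluctuation of the conditional covariance then has to be small only in operator norm.

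Iterated Stein identities go back to Barbour [3]. Our tensors $\Gamma_r$ extend the Gamma operators of Nourdin and Peccati [14] and are related to the higher order Stein kernels of Fathi [9]. De and Kunisky [7] use a cumulant expansion of Stein's identity for high-dimensional random tensors. Removing derivatives by integration by parts is Malliavin's method, and a resampling version appears in [13]. Our graph estimates are related to the separator bounds for graph matrices in [1].

Section 2 contains the abstract theorem. In Section 3 we state and prove the results on dense graphs. The abstract theorem is proved in Section 4, and a smoothing inequality for convex sets in Section 5.

## 2. Main results

All objects depend on a parameter $n\to\infty$. We write $a\lesssim b$ if $a=O(n^\eta b)$ for every $\eta>0$, and $a\approx b$ if $a\lesssim b\lesssim a$. The Euclidean norm of a vector or tensor $T$ is $|T|$, and $\|T\|_s=(\mathbb E|T|^s)^{1/s}$. Orders of tensors and of moments are always fixed, and implied constants may depend on them.

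Let $(\xi_e)_{e\in\mathcal E}$ be finitely many independent variables with mean $0$ and variance $1$. In the *binary case* each takes two values, bounded by a constant. In the *Gaussian case* they are standard normal.

Let $\partial_e$ be the partial derivative in $\xi_e$, where in the binary case functions are written as multilinear polynomials. Let $\partial_e^*$ be its adjoint in $L^2$, and let $\mathcal N=\sum_e\partial_e^*\partial_e$. The operator $\mathcal N$ multiplies each multilinear monomial, respectively each product of Hermite polynomials, by its degree. Its inverse $\mathcal N^{-1}$ is taken to vanish on constants.

Let $W=(W_1,\dots,W_d)$ satisfy $\operatorname{Cov}(W)=I_d$ and $\mathcal NW_i=\ell_iW_i$ with $\ell_i\ge1$. Denote its cumulant tensors by $\kappa_r$. Put $\Lambda=\operatorname{diag}(\ell_i)$ and

$$D_e=\partial_eW,\qquad \Delta=\Lambda^{-1/2}\Big(\sum_eD_eD_e^t\Big)\Lambda^{-1/2}-I_d .$$

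In the binary case, with $\xi'_e$ an independent copy of $\xi_e$, put

$$\beta=\max_e|D_e|,\qquad c_{j,e}=\frac1{j!}\,\mathbb E\{\xi_e'(\xi_e'-\xi_e)^j\mid\xi_e\},$$

so that $c_{1,e}=1$. In the Gaussian case put $\beta=0$, $c_{1,e}=1$, and $c_{j,e}=0$ for $j\ge2$.

**Definition 2.1.** The random tensors $\Gamma_r$ of order $r$ are given by $\Gamma_1=W$ and

$$\Gamma_r=\sum_{s=1}^{r-1}\Gamma_{s,r},\qquad \Gamma_{s,r}=\sum_e c_{r-s,e}\,(\partial_e\mathcal N^{-1}\Gamma_s)\otimes D_e^{\otimes(r-s)} .\tag{2.1}$$

We show in Section 4 that, with Sym denoting symmetrisation,

$$\kappa_r=(r-1)!\,\operatorname{Sym}\mathbb E\Gamma_r.\tag{2.2}$$

**Theorem 2.2.** *Suppose that there are constants $K,\delta>0$ such that $d,|\mathcal E|\le n^K$, $\max_i\ell_i\le K\log n$, $n^{-K}\le\sigma\le1$ and, for every fixed integer $s\ge1$,*

$$\big\|\,\|\Delta\|_{\rm op}\big\|_s=O(n^{-\delta}),\qquad \|\beta\|_s=O(n^{-\delta}\sigma),\qquad \|\Gamma_s\|_2=O(n^{K-\delta s}).\tag{2.3}$$

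*Then for every $B>0$ there is a fixed $m$ such that*

$$d_\sigma(W,Z)\lesssim\sum_{r=3}^m|\kappa_r|+n^{-B}.$$

The bound contains no negative power of $\sigma$. This allows us to pass to convex sets by means of the following inequality.

**Lemma 2.3.** *There is a universal constant $C$ such that, for every random vector $W$ in $\mathbb R^d$ and $0<\sigma\le1/2$,*

$$d_c(W,Z)\le d_\sigma(W,Z)+C\sigma\big(d^{1/2}+d^{1/4}\sqrt{\log(1/\sigma)}\big).$$

**Remark 2.4.** Resampling a uniformly chosen $\xi_e$ gives a Stein coupling in the sense of [8]. For it, the Euclidean norm of $\Delta$ plays the role of the term $B_2$ in Theorem 2.1 of that paper. In (2.3), only the operator norm of $\Delta$ is restricted, and $\Gamma_s$ has to be small only for large $s$.

Some condition relating $\sigma$ to $\beta$ is needed. If the $W_i$ are normalised sums of disjoint, equally large groups of random signs, then $W$ lies on a translate of $2\beta\mathbb Z^d$, and noise much smaller than $\beta$ does not hide this.

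## 3. Applications

### 3.1. Subgraph counts in dense random graphs

Let $\mathcal E$ be the edge set of $K_n$, and fix $p_0>0$. In the *unweighted model*, the edges are present independently with probabilities $p_e\in[p_0,1-p_0]$, and

$$\xi_e=\frac{I_e-p_e}{\sqrt{p_e(1-p_e)}},$$

where $I_e$ is the indicator of $e$. This covers $G(n,p)$. It also covers graphon models with kernel bounded away from $0$ and $1$, conditionally on the vertex labels. In the *Gaussian model*, the $\xi_e$ are standard normal edge weights.

For a graph $H$ without isolated vertices, let $v(H)$ and $e(H)$ be its numbers of vertices and edges, and let $N_H$ be its number of copies in $K_n$. Define

$$W_H=N_H^{-1/2}\sum_{J\subset K_n,\ J\cong H}\xi^J,\qquad \xi^J=\prod_{e\in J}\xi_e .$$

These variables are orthonormal, and $\mathcal NW_H=e(H)W_H$.

For $q\in\{1,2\}$, let $\mathcal H^q_k$ be the set of isomorphism classes of $q$-connected graphs with between $2$ and $k$ vertices. Here 2-connected means connected and without a cut vertex, so $K_2$ is included. Adding two dominating vertices to any graph makes it 2-connected. Hence

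$$2^{\binom{k-2}2}/k!\le|\mathcal H_k^q|\le2^{\binom k2},\qquad\text{and}\qquad |\mathcal H_k^q|\approx2^{k^2/2}\ \text{ if }k=O(\sqrt{\log n}).\tag{3.1}$$

**Theorem 3.1.** *Fix $q\in\{1,2\}$ and $\varepsilon,\delta>0$. Let $4\le k\le n$, $W=(W_H)_{H\in\mathcal H^q_k}$ and $d=|\mathcal H_k^q|$. The following hold in both models.*

*(a) If $k\le(1-\varepsilon)\sqrt{2q\log_2n}$ and $n^{\delta-1}\sqrt d\le\sigma\le1$, then*

$$d_\sigma(W,Z)\approx\sqrt{d/n^q}.$$

*For the same $k$, if $q=1$ or the model is Gaussian, then also $d_c(W,Z)\approx\sqrt{d/n^q}$.*

*(b) If $k\ge(1+\varepsilon)\sqrt{2q\log_2n}$, then $d_c(W,Z)\to1$, and $d_\sigma(W,Z)\to1$ for all $0\le\sigma\le1$.*

The upper bounds are a special case of a result for arbitrary families.

**Theorem 3.2.** *Let $\mathcal H\subset\mathcal H_k^q$ with $k=O(\sqrt{\log n})$ and $d=|\mathcal H|\le n^{q-\varepsilon}$. Put $W=(W_H)_{H\in\mathcal H}$ and $d_*=\min\{d^{3/2},2^{k^2/2}\}$. For $n^{\delta-1}\sqrt d\le\sigma\le1$,*

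$$d_\sigma(W,Z)\lesssim\sqrt{d_*/n^q}.$$

*The same bound holds for $d_c(W,Z)$ if $q=1$ or the model is Gaussian. In the remaining case, $d_c(W,Z)\lesssim(\sqrt{d_*}+d)/n$.*

**Remark 3.3.** In the unweighted model, changing one edge moves $W$ by at most $n^{o(1)}\sqrt d/n$ with high probability, by (3.5) below. So $\sigma$ may be taken just above the effect of a single edge. For $q=2$ and $n\le d\le n^{2-\varepsilon}$, we have not been able to remove this noise for all convex sets in the unweighted model.

The noise is easily removed for balls. This gives a version of the confidence set of [8] with up to $n^{2-\varepsilon}$ degrees of freedom instead of two.

**Corollary 3.4.** *Let $W=(W_H)_{H\in\mathcal H_k^2}$ with $4\le k\le(2-\varepsilon)\sqrt{\log_2n}$. Then, for some $c>0$,*

$$\sup_t\big|\mathbb P(|W|^2\le t)-\mathbb P(\chi^2_d\le t)\big|=O(n^{-c}).$$

*In particular, under $G(n,p)$, the set of parameter values for which $|W|^2$ is at most the $(1-\alpha)$-quantile of $\chi^2_d$ has asymptotic coverage $1-\alpha$, uniformly in $p\in[p_0,1-p_0]$.*

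*Proof.* Take $\sigma=n^{-\eta}$ with $\eta>0$ small. We have $|W+\sigma Z'|^2=|W|^2+\sigma^2d+R$ with $\mathbb ER^2\le6\sigma^2d$, and the same holds with $Z$ in place of $W$. The density of $\chi_d^2$ is $O(d^{-1/2})$. Chebyshev's inequality for $R$ at level $\sigma^{2/3}\sqrt d$ therefore bounds the supremum by $d_\sigma(W,Z)+O(\sigma^{2/3})$. Now apply Theorem 3.1. ∎

### 3.2. Configurations of subgraphs

In this subsection, $\mathcal H\subset\mathcal H_k^q$ is any family of size $d$, and $k=O(\sqrt{\log n})$. Note that $k^{O(k)}\lesssim1$.

A *configuration* consists of copies $J_1,\dots,J_r$ in $K_n$ of graphs $H_1,\dots,H_r\in\mathcal H$, and a possibly empty subgraph $J_0$ of their union without isolated vertices. We require every edge of the union to lie in at least two of $J_0,\dots,J_r$.

Each vertex $u$ of the union then lies in $\nu(u)\ge2$ of these graphs. We call $u$ *ordinary* if $\nu(u)=2$, and a *junction* otherwise. All edges at an ordinary vertex belong to both graphs containing it. The *excess* of the configuration is

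$$x=\sum_u(\nu(u)-2),$$

so there are at most $x$ junctions. The *link graph* on $\{0,\dots,r\}$ joins $a$ and $b$ if $J_a$ and $J_b$ share an edge. Given a linear order on $\{0,\dots,r\}$, we call $a\ge1$ *intermediate* if it has both an earlier and a later neighbour in the link graph.

**Lemma 3.5.** *(i) If the link graph restricted to $\{1,\dots,r\}$ has $c$ components, then $x\ge r-2c$.*

*(ii) If some order has $i$ intermediate indices, then $x\ge qi$.*

*Proof.* (i) Let the union have $V$ vertices. It has at most $c$ components, so it contains a forest with $V-c$ edges. Each of these edges lies in at least two of the graphs. Hence

$$2(V-c)\le v(J_0)+\sum_{a\ge1}(v(J_a)-1)=2V+x-r.$$

(ii) Among the graphs containing $u$, exactly $\nu(u)-2$ are neither the first nor the last. It therefore suffices to find, in each intermediate $J_a$, $q$ vertices lying in both an earlier and a later graph.

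The edges that $J_a$ shares with earlier graphs and those it shares with later graphs form two nonempty sets which cover $J_a$. If these sets intersect, a common edge gives two such vertices. Otherwise they have a common vertex, because $J_a$ is connected. If there is only one, it is a cut vertex of $J_a$, so $q=1$. ∎

Give each $H\in\mathcal H$ the vertex set $\{1,\dots,v(H)\}$, and write $J_a=\iota_a(H_a)$ with $\iota_a$ injective. The *type* $\pi$ of such a labelled configuration records:

- the numbers $v(H_a)$;
- which equalities $\iota_a(i)=\iota_b(j)$ hold;
- which of the vertices $\iota_a(i)$ lie in $J_0$;
- the link graph.

There are $k^{O(k)}\lesssim1$ types, and the type determines $x$. Let $\mathcal T(\pi)$ be the set of tuples $\mathbf H=(H_1,\dots,H_r)$ that occur with type $\pi$.

For a given type, the edges of $H_1,\dots,H_r$ incident to junctions can be specified in at most

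$$\omega=2^{rkx}$$

ways. Once this is done, the property of ordinary vertices gives the following rule.

> (C) If $a$ is not linked to $0$, then $H_a$ is determined by the graphs $H_b$ with $b$ linked to $a$.

We call a product $\prod_e\phi_e(\xi_e)$ over the edges of $J_1\cup\dots\cup J_r$ *admissible* if:

- each $\phi_e$ is a polynomial with bounded degree and coefficients;
- $\phi_e=c_e\xi_e$ with $|c_e|\le1$ when $e$ lies in exactly one of $J_1,\dots,J_r$;
- $|\mathbb E\phi_e|\le1$ when $e$ lies in exactly two of them.

We consider sums

$$S(\mathbf H)=\prod_{a=1}^rN_{H_a}^{-1/2}\sum_{J_1\cong H_1,\dots,J_r\cong H_r}\phi_{\mathbf J},\tag{3.2}$$

where each $\phi_{\mathbf J}$ is a signed mixture of admissible products, of total mass $\lesssim1$ uniformly in $\mathbf J$. The Hoeffding component of an admissible product that belongs to the edge set $J_0$ is

$$\prod_{e\in J_0}(\phi_e-\mathbb E\phi_e)\prod_{e\notin J_0}\mathbb E\phi_e.$$

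It vanishes unless $J_0,\dots,J_r$ is a configuration. Replace the sums over copies by sums over injections, dividing by the numbers of automorphisms, and collect the Hoeffding components by type. This gives

$$S(\mathbf H)=\sum_\pi S_\pi(\mathbf H),$$

where $S_\pi(\mathbf H)=0$ unless $\mathbf H\in\mathcal T(\pi)$. The types with $J_0=\emptyset$ add up to $\mathbb ES(\mathbf H)$.

**Lemma 3.6.** *For fixed $x_0\ge0$, uniformly over $\mathbf H$ and over types with $x\ge x_0$,*

$$\|S_\pi(\mathbf H)\|_2\lesssim\omega^{-1}n^{-x_0/2}.$$

*Proof.* Let $y$ and $z$ be the numbers of vertices of the union inside and outside $J_0$. Then $x=\sum_{a\ge1}v(H_a)-y-2z$.

The normalising factor for the sum over $\iota_a$ is at most $2n^{-v(H_a)/2}$. An edge lying in three or more of $J_0,\dots,J_r$ joins two junctions, so there are at most $rkx$ such edges. Only these edges can contribute a factor of norm greater than $1$ to a Hoeffding component. Each component therefore has norm $\lesssim C^{rkx}$.

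The graph $J_0$ contains all edges that lie in exactly one of $J_1,\dots,J_r$, and its other edges join junctions. So there are at most $n^y\omega$ possibilities for $J_0$. Each is compatible with at most $y!\,n^z$ tuples of injections. Components with different $J_0$ are orthogonal, and hence

$$\omega^2\|S_\pi(\mathbf H)\|_2^2\lesssim \omega^3C^{2rkx}\,n^{-\sum_a v(H_a)+y+2z}\le(C_1^k/n)^x .$$

Since $C_1^k\lesssim1$, the right side is $\lesssim n^{-x_0}$. ∎

**Lemma 3.7.** *Let $W=(W_H)_{H\in\mathcal H}$ and $d_*=\min\{d^{3/2},2^{k^2/2}\}$. Then*

$$|\kappa_3|^2\lesssim d_*/n^q,\qquad|\kappa_r|^2\lesssim\max_{1\le i\le r-2}(d/n^q)^i\quad(r\ge4).\tag{3.3}$$

*If moreover $\theta:=d^{1/q}/n\le1$, then for all fixed $r,s\ge1$,*

$$\|\Gamma_r\|_2^2\lesssim d\,\theta^{r-2},\qquad\big\|\,\|\Delta\|_{\rm op}\big\|_s\lesssim\theta^{1/2},\tag{3.4}$$

$$\|\beta\|_s\lesssim\sqrt d/n.\tag{3.5}$$

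*Proof.* **The form of $\Gamma_r$.** We claim that the entries of $\Gamma_r$ have the form (3.2), with $\phi_{\mathbf J}=0$ unless each $J_a$, $a\ge2$, shares an edge with some $J_b$, $1\le b<a$.

This follows by induction from (2.1). The entry of $D_e$ indexed by $H$ is $N_H^{-1/2}\sum_{J\ni e}\xi^{J\setminus e}$, and

$$\partial_e\mathcal N^{-1}=\int_0^1\rho^{\mathcal N}\partial_e\,d\rho.$$

The operator $\rho^{\mathcal N}$ acts on each factor of a product separately, preserves its mean, and maps $\xi_f$ to $\rho\xi_f$. For given copies there are at most $k^2$ choices of $e$, and $e$ must lie in one of the old copies and in all the new ones.

The conditions on singly covered edges are clearly preserved. An edge that becomes doubly covered receives a factor $c\xi_f^2$ or $c$ with $|c|\le1$. An edge that stays doubly covered keeps its mean. So admissibility is preserved, which proves the claim.

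**The norm of $\Gamma_r$.** The case $r=1$ is trivial. For $r\ge2$, use the order $1,\dots,r,0$, and suppose that a contributing type has $i$ intermediate indices. Every other index $a\ge2$ has only earlier neighbours, so (C) gives $|\mathcal T(\pi)|\le\omega d^{1+i}$. By Lemma 3.5, $x\ge x_0:=\max\{qi,r-2\}$. Lemma 3.6 yields

$$\sum_{\mathbf H}\|S_\pi(\mathbf H)\|_2^2\lesssim d^{1+i}n^{-x_0}\le d\,\theta^{x_0}\le d\,\theta^{r-2}.$$

Summing over types gives the first bound in (3.4).

**The cumulants.** By (2.2), it suffices to bound $|\mathbb E\Gamma_r|$ for $r\ge3$. Now $J_0=\emptyset$, and the link graph is connected on $\{1,\dots,r\}$. Take a spanning tree with the fewest leaves, and let $i\in[1,r-2]$ be its number of other vertices. Root the tree at a leaf and order parents before children. All $i$ non-leaves are intermediate, so $x\ge qi$. Hence

$$\sum_{\mathbf H}|S_\pi(\mathbf H)|^2\lesssim\omega^{-1}|\mathcal T(\pi)|\,n^{-qi}.\tag{3.6}$$

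For $a<b$, let $X_{ab}$ record the edges between ordinary vertices common to $J_a$ and $J_b$. The tuple $\mathbf H$ is determined by the $X_{ab}$ and the edges at junctions. Each $X_{ab}$ is a function of $H_a$, and also a function of $H_b$. For a uniformly chosen $\mathbf H\in\mathcal T(\pi)$, Shearer's inequality [6] therefore bounds the joint entropy of the $X_{ab}$ by $\frac r2\log d$. Thus

$$|\mathcal T(\pi)|\le\omega d^{r/2}.\tag{3.7}$$

Let $r\ge4$. If the tree is a path, then $i=r-2\ge r/2$, and (3.7) gives $|\mathcal T(\pi)|\le\omega d^i$.

If the tree is not a path, no two leaves are linked. Otherwise we could add that link and delete from the resulting cycle an edge at a vertex of tree degree at least three, which would reduce the number of leaves. So (C) again gives $|\mathcal T(\pi)|\le\omega d^i$. With (3.6), this proves (3.3) for $r\ge4$.

For $r=3$ we have $i=1$. Let $n_{ab}$ be the number of ordinary vertices common to $J_a$ and $J_b$, say with $n_{12}\ge n_{13}\ge n_{23}$. Then

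$$n_{12}^2+n_{13}^2+n_{23}^2\le(n_{12}+n_{13})^2\le k^2.$$

So $|\mathcal T(\pi)|\le\omega2^{k^2/2}$. Together with (3.6) and (3.7), this gives the bound on $\kappa_3$.

**The matrix $\Delta$.** Its entries are

$$\Delta(H,H')=\big(e(H)e(H')N_HN_{H'}\big)^{-1/2}\sum_{J\cong H,\,J'\cong H'}\ \sum_{e\in J\cap J'}\big(\xi^{J\setminus e}\xi^{J'\setminus e}-\mathbf 1\{J=J'\}\big),$$

and every summand is centred. Let $s$ be even. The product $S(\mathbf H)=\prod_{j=1}^s\Delta(H_{2j-1},H_{2j})$ has the form (3.2) with $r=2s$. The expectation $\mathbb E\operatorname{tr}\Delta^s$ is the sum of $\mathbb ES(\mathbf H)$ over the tuples with $H_{2j}=H_{2j+1}$, indices being taken cyclically.

In a contributing type, $J_0=\emptyset$ and $2j-1$ is linked to $2j$. By centring, no such pair forms a component of the link graph on its own. There are thus at most $s/2$ components in $\{1,\dots,2s\}$, so $x\ge s$.

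Let $i_0$ and $i_1$ be the numbers of even and odd intermediate indices in the natural order. Choose the graphs from left to right. After $H_1$, each odd-indexed graph equals its predecessor, and each even-indexed graph that is not intermediate is determined by (C). This gives at most $\omega d^{1+i_0}$ tuples. Choosing from right to left gives at most $\omega d^{1+i_1}$.

With $i=\min\{i_0,i_1\}$, we have $x\ge x_0:=\max\{2qi,s\}$. The contribution of the type is therefore

$$\lesssim d^{1+i}n^{-x_0/2}\le d\,\theta^{s/2}.$$

Hence $\mathbb E\|\Delta\|_{\rm op}^s\lesssim d\,\theta^{s/2}$. Since $d\le n^2$ and $s$ can be arbitrarily large, the second bound in (3.4) follows.

**The increments.** For even $s$, the entries of $\sum_eD_e^{\otimes s}$ have the form (3.2), and all $s$ copies share an edge. So $x\ge2(s-2)$, and

$$\mathbb E\beta^{2s}\le\mathbb E\sum_{e,f}\langle D_e,D_f\rangle^s=\Big\|\sum_eD_e^{\otimes s}\Big\|_2^2\lesssim d^sn^{4-2s}.$$

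Taking $s$ large gives (3.5). ∎

*Proof of Theorem 3.2.* We have $\theta\le n^{-\varepsilon/2}$ and $e(H)=O(\log n)$. By (3.4) and (3.5), the hypotheses of Theorem 2.2 hold, with a smaller value of $\delta$. Since $1\le d\le d_*$, (3.3) gives the bound on $d_\sigma$.

In the Gaussian model $\beta=0$, so we may also take $\sigma=n^{-3}$ and apply Lemma 2.3. In the unweighted model, apply Lemma 2.3 with $\sigma=n^{\delta-1}\sqrt d$ and $\delta$ arbitrarily small. This adds an error $\lesssim d/n$, which for $q=1$ is at most $\sqrt{d/n}$. ∎

### 3.3. Proof of Theorem 3.1

The upper bounds in (a) follow from Theorem 3.2 and (3.1). For the lower bounds, let $0\le\sigma\le1$ and

$$X=(W+\sigma Z')/\sqrt{1+\sigma^2}.$$

Then $d_c(X,Z)\le d_\sigma(W,Z)$, and $X=W$ when $\sigma=0$. It therefore suffices to bound $d_c(X,Z)$ from below. The vector $X$ has covariance $I_d$, and its cumulants of order $r\ge3$ are $(1+\sigma^2)^{-r/2}\kappa_r$.

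**The lower bound in (a).** For $q=1$, let $\mathcal F$ consist of the connected graphs with $k-1$ vertices, and let $F^+$ be $F$ with one pendant edge added. For $q=2$, let $\mathcal F$ consist of the non-complete 2-connected graphs with $k$ vertices, and let $F^+$ be $F$ with one missing edge added. In both cases $|\mathcal F|\approx d$.

For copies $J$ of $F$ and $J^+$ of $F^+$, the expectation $\mathbb E\xi_f\xi^J\xi^{J^+}$ is $1$ if $J^+=J\cup\{f\}$ and $0$ otherwise. There are at least $\max\{N_F,N_{F^+}\}$ such triples, and for $q=1$ we have $N_{F^+}\ge N_F(n-k)/k$. Hence

$$\mathbb E\{W_{K_2}W_FW_{F^+}\}\gtrsim n^{-q/2}.\tag{3.8}$$

Consider the convex functions

$$Q_\pm(w)=\sum_{F\in\mathcal F}(w_F\pm w_{F^+})^2=w^tM_\pm w.$$

Each coordinate occurs in at most $k^2+1$ terms, so $|M_\pm|\lesssim\sqrt d$. Apply (3.8) to $Q_+-Q_-$. For one choice of sign, the convex function $Y(w)=(w^tMw-\operatorname{tr}M)/|M|$ satisfies

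$$|\mathbb E X_{K_2}Y(X)|\gtrsim\sqrt{d/n^q},\qquad\mathbb EZ_{K_2}Y(Z)=0.\tag{3.9}$$

All moments of $Y(X)$ are bounded. Indeed, by the moment–cumulant formula, $\mathbb EY(X)^s$ is a bounded number of full contractions of $s$ copies of $M/|M|$ with cumulants of $X$. The second cumulants merely identify indices, and centring removes the terms that identify the two indices of one copy of $M$. Every index is then shared by two different tensors, so Cauchy–Schwarz bounds each contraction by the product of their norms. These norms are bounded by (3.3). The moments of $Y(Z)$, $X_{K_2}$ and $Z_{K_2}$ are bounded as well.

We may therefore truncate both factors in (3.9) to $[-R,R]$, with $R=n^\eta$, at a cost of $O(n^{-2})$. The truncation of a real number $y$ equals $R-\int_{-R}^R\mathbf 1\{y\le t\}\,dt$. The sets $\{w_{K_2}\le t\}$ and $\{Y\le t'\}$ and their intersections are convex. So the two expectations in (3.9) differ by at most $8R^2d_c(X,Z)+O(n^{-2})$. Since $\eta>0$ is arbitrary, $d_c(X,Z)\gtrsim\sqrt{d/n^q}$.

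**Preparation for (b).** Passing to a subvector cannot increase $d_c$, so we may assume $k=\lceil(1+\varepsilon)\sqrt{2q\log_2n}\rceil$. Fix $\eta$ with $0<4\eta<\min\{1,\varepsilon\}$. As in (3.1), there is a family $\mathcal F$ of

$$h=\lfloor n^{q+4\eta}\rfloor$$

2-connected graphs with $k-1$ vertices. For any subvector $U$ of $X$ of dimension $h$,

$$\operatorname{Var}|U|^2\le2h+h\,|\kappa_4(U)|.\tag{3.10}$$

**Part (b) for $q=1$.** Attach a pendant edge to each $F\in\mathcal F$ to obtain $F^+$. The graphs $F^+$ are distinct. Let $U=(X_F)_{F\in\mathcal F}$ and $U^+=(X_{F^+})_{F\in\mathcal F}$. Use (3.10) together with (3.3), taking $q=2$ for $U$ and $q=1$ for $U^+$. This gives

$$\big\||U|^2-h\big\|_2\lesssim\sqrt h,\qquad\big\||U^+|^2-h\big\|_2\lesssim n^{2\eta}\sqrt h.\tag{3.11}$$

Next decompose $\sum_FW_FW_{F^+}$ by types, with $r=2$, $J_1\cong F$ and $J_2\cong F^+$. There are three cases.

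1. *$x\ge2$.* By Lemma 3.6, these terms have total norm $\lesssim h/n\le\sqrt h$.
2. *$x\le1$, and $J_1,J_2$ share no edge.* Then $J_0=J_1\cup J_2$, and the two copies have at most one common vertex. The blocks of $J_0$ determine $F$. So the terms for different $F$ are orthogonal, and their total norm is $\lesssim\sqrt h$.
3. *$x\le1$, and $J_1,J_2$ share an edge.* This edge has an ordinary endpoint, and all neighbours of an ordinary common vertex are common vertices. Since $J_1$ stays connected when the junction, if any, is removed, all its other vertices are ordinary and lie in $J_2$. So $J_1\subset J_2$, and $J_0$ is the pendant edge $f$ of $J_2$. The Hoeffding component is $\xi_f$. For each $F$, these terms add up to $\big(N_{F^+}/(N_F\binom n2)\big)^{1/2}W_{K_2}$.

The coefficient in the last case is $\gtrsim n^{-1/2}$. The terms involving $Z'$ have norm $O(\sqrt h)$. Therefore

$$\big\|\langle U,U^+\rangle-\lambda W_{K_2}\big\|_2\lesssim\sqrt h\qquad\text{for some }\lambda\gtrsim h/\sqrt n\approx n^{2\eta}\sqrt h.\tag{3.12}$$

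With $t=n^{-\eta}$, define the convex set

$$A=\Big\{w:\ \max_\pm\sum_{F\in\mathcal F}(w_F\pm t\,w_{F^+})^2\le(1+t^2)h+n^{\eta/2}\sqrt h\Big\}.$$

By Chebyshev's inequality, $\mathbb P(Z\in A)\to1$. By (3.11) and (3.12),

$$\max_\pm|U\pm tU^+|^2=(1+t^2)h+2t\lambda|W_{K_2}|+R,\qquad\|R\|_2\lesssim\sqrt h .$$

Here $t\lambda\gtrsim n^\eta\sqrt h$, and $W_{K_2}$ is asymptotically standard normal. Hence $\mathbb P(X\in A)\to0$.

**Part (b) for $q=2$.** Restrict all vectors to the coordinates in $\mathcal F$. By (3.3) and (3.10) with $\sigma=0$, we have $\operatorname{Var}|W|^2\lesssim h^2/n^2$. So $|W|/n^{1+2\eta}\to1$ in probability.

There is a function $\hat W$ of $\xi$, with values in a set $\mathcal W$ of size $\exp(O(n^{2+\eta}))$, such that $\mathbb P(|W-\hat W|\le1)\to1$. In the unweighted model take $\hat W=W$. In the Gaussian model, truncate the weights to $[-n,n]$ and round them to multiples of $\exp(-n^\eta)$. This works because $W$ has Lipschitz constant $\exp(O(\log^2n))$ on the corresponding cube.

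Consider the convex set

$$A=\{y:\langle y,w\rangle\le n^{1+\eta}|w|\text{ for all }w\in\mathcal W\}.$$

Then $\mathbb P(Z\notin A)\le|\mathcal W|\exp(-n^{2+2\eta}/2)\to0$. On the other hand, $Z'$ is independent of $\hat W$, so $\langle X,\hat W\rangle/|\hat W|\ge n^{1+2\eta}/2$ with probability tending to $1$. Hence $\mathbb P(X\in A)\to0$. ∎

## 4. Proof of main theorem

Let $\mathcal G$ be the class of functions $g(w)=\mathbb Ef(w+\sigma Z)$ with $f$ measurable and $|f|\le1$. Differentiating the Gaussian kernel and using the orthogonality of Hermite polynomials (see Lemma 4.3 of [8]) gives

$$|\nabla^rg(w)|\le\sqrt{r!}\,\sigma^{-r}.\tag{4.1}$$

A polynomial in $\xi$ with values in a Euclidean space is said to have *low degree* if its degree is at most $C\log n$ for a fixed $C$. Estimates below are uniform over $g\in\mathcal G$ and over such polynomials, with constants depending on $C$.

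**Lemma 4.1.** *If $T$ has low degree and $Y$ is a random variable with $\|Y\|_s\lesssim y$ for every fixed $s$, then $\|YT\|_2\lesssim y\|T\|_2$.*

*Proof.* By hypercontractivity [15, Chapters 9–11], a real polynomial $P$ of degree $\ell$ satisfies $\|P\|_4\le C_0^\ell\|P\|_2$. Here $C_0$ depends only on the bound for the binary variables. Applying this to each coordinate gives $\|T\|_4\le n^{O(1)}\|T\|_2$. By interpolation, $\|T\|_{2+\eta}\le n^{O(\eta)}\|T\|_2$. Now use Hölder's inequality and let $\eta$ be small. ∎

For a family $u=(u_e)$ of random tensors of the same order, put $|u|^2=\sum_e|u_e|^2$ and

$$\mathcal S_ju=\sum_ec_{j,e}\,u_e\otimes D_e^{\otimes j}.$$

Let $D$ be the matrix with columns $D_e$. Then $\|D\|_{\rm op}^2\le K(\log n)(1+\|\Delta\|_{\rm op})$. Moreover,

$$\Big|\sum_ey_e\otimes D_e\Big|\le\|D\|_{\rm op}\Big(\sum_e|y_e|^2\Big)^{1/2}$$

for any tensors $y_e$ of the same order. Hence $|\mathcal S_ju|\le C_j\|D\|_{\rm op}\beta^{j-1}|u|$. If $u$ has low degree, then so does $\mathcal S_ju$, and Lemma 4.1 with (2.3) gives

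$$\|\mathcal S_ju\|_2\lesssim(n^{-\delta}\sigma)^{j-1}\|u\|_2.\tag{4.2}$$

Write $\partial^*u=\sum_e\partial_e^*u_e$. This has degree at most $\deg u+1$. Since $\sum_e\|\partial_eT\|_2^2\le\deg(T)\|T\|_2^2$, duality gives, for $u$ of low degree,

$$\|\partial^*u\|_2\lesssim\|u\|_2.\tag{4.3}$$

**Lemma 4.2.** *If the $u_e$ are polynomial tensors of order $r\ge0$ and $M\ge1$ is fixed, then*

$$\mathbb E\langle\partial^*u,\nabla^rg(W)\rangle=\sum_{j=1}^M\mathbb E\langle\mathcal S_ju,\nabla^{r+j}g(W)\rangle+O\big(n^{K(r+1)-\delta M}\|u\|_2\big).\tag{4.4}$$

*Proof.* The left side equals $\sum_e\mathbb E\langle u_e,\partial_e[\nabla^rg(W)]\rangle$. In the Gaussian case, the chain rule gives (4.4) with no error.

In the binary case $W$ is affine in $\xi_e$, so

$$\partial_e[\nabla^rg(W)]=\mathbb E\big\{\xi_e'\,\nabla^rg\big(W+(\xi'_e-\xi_e)D_e\big)\,\big|\,\xi\big\}.$$

Expand to order $M$ around $W$. The constant term vanishes, and the other terms give the sum in (4.4). By (4.1) and (2.3), the remainder contributes at most a constant times

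$$\sigma^{-r}\,\mathbb E\Big\{(\beta/\sigma)^{M+1}\sum_e|u_e|\Big\}=O\big(\sigma^{-r}n^{-\delta M}|\mathcal E|^{1/2}\|u\|_2\big).\qquad ∎$$

The next lemma is the central step. When $\nabla^rg(W)$ is tested against polynomials, the factor $\sigma^{-r}$ in (4.1) disappears.

**Lemma 4.3.** *For every fixed $r\ge0$ and every tensor $T$ of order $r$ and low degree,*

$$|\mathbb E\langle T,\nabla^rg(W)\rangle|\lesssim\|T\|_2.$$

*Proof.* It suffices to argue along subsequences on which $-\log\sigma/\log n$ converges to some $\tau\in[0,K]$. Let $t_r$ be the infimum of all $t\ge0$ such that, for every fixed $C$, the left side is $O(n^t\|T\|_2)$ uniformly over $g\in\mathcal G$ and $\deg T\le C\log n$. By (4.1), $t_0=0$ and $t_r\le\tau r$. We must show that all $t_r$ vanish.

Let $r\ge1$. Define $u_e$ by contracting the last index of $T$ with $\Lambda^{-1}D_e$. Then $u$ has low degree, and $\|u\|_2\lesssim\|T\|_2$ by Lemma 4.1. Since

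$$\Lambda^{-1}DD^t=I_d+\Lambda^{-1/2}\Delta\Lambda^{1/2},$$

we have $\mathcal S_1u=T+T'$, where $T'$ has low degree and $\|T'\|_2\lesssim n^{-\delta}\|T\|_2$. Lemma 4.2 with $M$ large gives

$$\begin{aligned}\mathbb E\langle T,\nabla^rg(W)\rangle={}&\mathbb E\langle\partial^*u,\nabla^{r-1}g(W)\rangle-\mathbb E\langle T',\nabla^rg(W)\rangle\\&-\sum_{i=1}^{M-1}\mathbb E\langle\mathcal S_{i+1}u,\nabla^{r+i}g(W)\rangle+O(\|T\|_2).\end{aligned}$$

All tensors on the right have low degree. By (4.2) and (4.3),

$$t_r\le\max\Big\{t_{r-1},\ t_r-\delta,\ \sup_{i\ge1}\big(t_{r+i}-i(\tau+\delta)\big)\Big\}.\tag{4.5}$$

Suppose that some $t_r$ is positive, and let $r$ be the least such index. The sequence $t_s-(\tau+\delta/2)s$ tends to $-\infty$, so it attains its maximum over $s\ge r$ at some $s$. For this $s$,

$$t_{s+i}-i(\tau+\delta)\le t_s-\delta/2\qquad(i\ge1).$$

Also $t_{s-1}<t_s$, by minimality of $r$ if $s=r$ and by maximality if $s>r$. This contradicts (4.5) at the index $s$. ∎

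*Proof of Theorem 2.2 and of (2.2).* Put $u_e=\partial_e\mathcal N^{-1}\Gamma_s$. Then

$$\partial^*u=\Gamma_s-\mathbb E\Gamma_s,\qquad\|u\|_2\le\|\Gamma_s\|_2,\qquad\mathcal S_{r-s}u=\Gamma_{s,r}.$$

Fix $m$. For each $s\le m$, apply Lemma 4.2, expanding up to derivatives of a large fixed order $M>m$, and add the resulting identities. By (2.1), the terms $\mathbb E\langle\Gamma_r,\nabla^rg(W)\rangle$ with $2\le r\le m$ cancel. We obtain

$$\mathbb E\langle W,\nabla g(W)\rangle=\sum_{r=1}^m\langle\mathbb E\Gamma_r,\mathbb E\nabla^rg(W)\rangle+\sum_{s\le m<r\le M}\mathbb E\langle\Gamma_{s,r},\nabla^rg(W)\rangle+O(n^{-B}).\tag{4.6}$$

The same computation applies to the polynomial $g(w)=\langle z,w\rangle^m$. In that case the Taylor expansions are exact and the last two terms of (4.6) are absent, so (2.3) is not needed. With $Y=\langle z,W\rangle$, it reads

$$\mathbb EY^m=\sum_{r=1}^m\binom{m-1}{r-1}(r-1)!\,\langle\mathbb E\Gamma_r,z^{\otimes r}\rangle\,\mathbb EY^{m-r}.$$

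This is the recursion that determines the cumulants of $Y$ from its moments. As $m$ and $z$ are arbitrary, (2.2) follows.

Return to $g\in\mathcal G$. In the first sum of (4.6), the term $r=1$ vanishes and the term $r=2$ is $\mathbb E\operatorname{tr}\nabla^2g(W)$. By (2.2) and Lemma 4.3, each later term is $\lesssim|\kappa_r|$. In the second sum, (4.2) and (2.3) give

$$\|\Gamma_{s,r}\|_2\lesssim n^{-\delta(r-s-1)}n^{K-\delta s}\le n^{K-\delta m}.$$

Choose $m\ge(K+B)/\delta$ and use Lemma 4.3 again. Uniformly over $g\in\mathcal G$,

$$\big|\mathbb E\{\langle W,\nabla g(W)\rangle-\operatorname{tr}\nabla^2g(W)\}\big|\lesssim\sum_{r=3}^m|\kappa_r|+n^{-B}.\tag{4.7}$$

Finally, for a Borel set $A$ let

$$g_t(w)=\mathbb P\big(e^{-t}w+\sqrt{1-e^{-2t}+\sigma^2}\,Z\in A\big).$$

This is the Ornstein–Uhlenbeck semigroup applied to $g_0$, so

$$\mathbb P(W+\sigma Z'\in A)-\mathbb P(Z+\sigma Z'\in A)=\int_0^\infty\mathbb E\{\langle W,\nabla g_t(W)\rangle-\operatorname{tr}\nabla^2g_t(W)\}\,dt.$$

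The function $g_t$ is the indicator of $e^tA$ smoothed by Gaussian noise of variance $e^{2t}(1+\sigma^2)-1\ge\sigma^2$. Hence $g_t\in\mathcal G$. Using (4.1) with this larger variance, the integrand is $O(\sqrt d\,e^{-t})$ for $t\ge1$. Apply this bound for $t\ge(K+B)\log n$, and (4.7) for smaller $t$. The theorem follows. ∎

## 5. Smoothing on convex sets

For a convex set $A$ and $t>0$, let $A^t$ be its closed $t$-neighbourhood, and let $A^{-t}$ be the set of points whose distance from the complement of $A$ exceeds $t$. Let $\gamma$ be the law of $Z$. We use the bound of Ball [2] and Bentkus [4],

$$\max\{\gamma(A^t\setminus A),\gamma(A\setminus A^{-t})\}\le4d^{1/4}t.\tag{5.1}$$

We also use the following consequence of Pinsker's inequality:

$$d_{\rm TV}(sZ,Z)\le C\sqrt d\,|s-1|\qquad(1/2\le s\le2).\tag{5.2}$$

Enlarging $A$ by the typical length $\sigma\sqrt d$ of the noise would cost $d^{3/4}\sigma$, which is too much for Theorem 3.1. Instead we absorb most of the noise into a dilation.

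*Proof of Lemma 2.3.* Put $L=\sqrt{2\log(1/\sigma)}$, so that a standard normal variable exceeds $L$ with probability at most $\sigma$.

We first bound $\mathbb P(W\in A)$ from above. Replacing $A$ by its closure or a neighbourhood, at a cost of at most $\sigma$, we may assume that $A$ is closed and $\gamma(A)\ge\sigma$. The Gaussian isoperimetric inequality [10] then gives $\gamma(A^{2L})\ge1-\sigma$.

If $w\in A$ and $z\in A^{2L}$, then $(w+\sigma z)/(1+\sigma)\in A^{2L\sigma}$ by convexity. Therefore

$$\mathbb P(W\in A)\le\mathbb P\Big(\frac{W+\sigma Z'}{1+\sigma}\in A^{2L\sigma}\Big)+\sigma\le\mathbb P\Big(\frac{\sqrt{1+\sigma^2}}{1+\sigma}\,Z\in A^{2L\sigma}\Big)+d_\sigma(W,Z)+\sigma.$$

Now apply (5.2) and (5.1).

For the lower bound, let $A$ be any convex set and $w\notin A$. There is a unit vector $y$ with $\langle a-w,y\rangle\le0$ for all $a\in A$. If $w+\sigma z\in A^{-L\sigma}$, then $\langle z,y\rangle\le-L$. Hence

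$$\mathbb P(W\in A)\ge\mathbb P(W+\sigma Z'\in A^{-L\sigma})-\sigma\ge\mathbb P\big(\sqrt{1+\sigma^2}\,Z\in A^{-L\sigma}\big)-d_\sigma(W,Z)-\sigma.$$

Again (5.2) and (5.1) complete the proof. ∎
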